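# Non-linear duality of superfluid vortex crystals: from Tkachenko waves to bimetric gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

At quadratic order, the vortex crystal of a rapidly rotating superfluid is dual to a traceless tensor gauge theory. It has been conjectured that the non-linear dual is a theory of gravity in which area-preserving diffeomorphisms are gauged. We construct the exact dual of the non-linear classical action, for an arbitrary equation of state. Its gauge group is abelian, and its magnetic field obeys the Girvin–MacDonald–Platzman algebra. A soft-graviton argument rules out the conjectured gauge symmetry in perturbation theory. The dual is nevertheless a bimetric theory, in which the boson density is exactly the difference of two curvatures. The conjectured gravitational Lagrangian reappears, with a mass term, in the melted phase. We also obtain the leading decay rate of the Tkachenko mode in closed form and find that it is isotropic.

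## 1 Introduction

A superfluid under rotation forms a triangular crystal of quantized vortices. When the rotation is fast, the bosons occupy the lowest Landau level, and the only soft excitation is the Tkachenko wave, with dispersion $\omega=\eta q^2$ [1–3]. The crystal is expected to melt at zero temperature once the number $\nu$ of bosons per vortex becomes small enough [1].

Fracton-elasticity duality [4,5] is suited to this problem because it turns lattice defects into gauge charges and melting into a Higgs transition. It was applied to vortex crystals in [6]. Nguyen and Moroz [7], and independently Du, Lam and Radzihovsky [8], reduced the dual to a traceless symmetric tensor gauge theory. All of these dualities start from a quadratic Lagrangian. They contain no interactions between Tkachenko waves, and in [7] the density commutes with itself, whereas the density of the lowest Landau level obeys the Girvin–MacDonald–Platzman (GMP) algebra [9].

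The non-linear theory of the Tkachenko mode was found by Du, Moroz, Nguyen and Son [10], and was later approached from a coherent-state path integral [11] and a coset construction [12]. It predicts a decay rate $\Gamma\sim E^3$. Ref. [10] estimated this rate by scaling and expected it to depend on direction, while Ref. [11] left its evaluation open. Building on [13], Ref. [7] proposed that the dual of this theory is a bimetric gravity with gauged area-preserving diffeomorphisms. It posed the problem of constructing that dual and computing the decay rate from it. The renormalization group flow of gravity theories with this gauge symmetry has recently been studied by Zelenko and Son [14].

In this paper we solve the problem posed in [7]. Our results are as follows.

1. The non-linear vortex crystal is exactly dual to an abelian traceless tensor gauge field coupled to a dynamical metric (Sec. 3.1). The dual realizes the GMP algebra (Sec. 3.2). A frame version holds to all orders in the Moyal product (Appendix A).
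2. The leading decay rate is isotropic. For contact interactions at large $\nu$ it equals $1.12\,E^3/(\nu\mu_0^2)$, where $\mu_0$ is the chemical potential (Sec. 3.3).
3. No local theory with the fields and the non-abelian gauge symmetry proposed in [7] reproduces the three-wave amplitude of the crystal (Sec. 4.1).
4. The correct dual has an exact bimetric form (Sec. 4.2). Its Higgs phase is described by the gravitational Lagrangian of [7] plus a potential (Sec. 4.3).

Throughout, "exact" means valid to all orders in the fields for the classical action. This includes all tree amplitudes.

Several tools are borrowed. Dualizing a non-linear theory by imposing flatness with a multiplier goes back to Freedman and Townsend [15], and multiplier actions for non-linear dislocation dynamics appear in [16]. Curvature as disclination density is standard [4,17]. Sec. 4.1 follows the logic of Weinberg's soft theorem [18]. Sec. 4.2 is inspired by the role of curvature as a moment map [19], by its use in quantum Hall fluids [20], and by the midpoint description of pairs of points in a symmetric space [21].

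## 2 Non-linear effective theory of vortex crystal

### 2.1 Tkachenko modes

Let $B=\ell^{-2}$ be the effective magnetic field and set $\hbar=1$. With $\theta=\pm\ell^2$, define

$$\tilde\partial^i=\epsilon^{ij}\partial_j,\qquad \xi_f^i=\theta\,\tilde\partial^i f,\qquad \{f,f'\}=\theta\,\epsilon^{ij}\partial_if\,\partial_jf'.$$

A configuration of the crystal is an area-preserving diffeomorphism $X^a(t,\mathbf x)$ of the plane, together with a stream function $\mu$ for its motion:

$$D_tX^a=0,\qquad D_t=\partial_t+\mathcal L_v,\qquad v=\xi_\mu . \tag{2.1}$$

Here $\mathcal L_v$ is the Lie derivative. Physically, $\mu$ is the deviation of the chemical potential from equilibrium. Strain is measured by the unimodular metric $G_{ij}=\partial_iX^a\partial_jX^a$. At leading order in derivatives, the theory of [10] is

$$S=\int dt\,d^2x\;P(\mu,G), \tag{2.2}$$

where $P$ is the pressure of a uniformly strained crystal.

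These formulas can be read in two ways.

- **Comoving coordinates**, $\theta=-\ell^2$. Here $\mathbf x$ labels vortices and $X$ is their position. Every equation of state has the form $P(\mu,G)$, including its hexagonal anisotropy.
- **Laboratory coordinates**, $\theta=\ell^2$. Here $\mathbf x$ is the position and $X$ is the label. This reading applies to an isotropic medium, for which $P$ depends on $G$ through $g^{ij}G_{ij}$, with $g_{ij}=\delta_{ij}$ the background metric.

We keep $P$ arbitrary, so both readings are covered.

The variations that preserve (2.1) are $\delta X^a=-\{X^a,f\}$ and $\delta\mu=D_tf$. They give $\delta G=-\mathcal L_{\xi_f}G$. Define the density $b$ and the traceless stress $e^{ij}$ by

$$\delta P=b\,\delta\mu+\tfrac12e^{ij}\delta G_{ij}. \tag{2.3}$$

Indices, traces and the covariant derivative $\nabla$ refer to $G$. For a symmetric tensor $t$, let

$$\mathcal B[t]=-\theta\,\tilde\partial^j\big(\nabla_it^i{}_j\big),\qquad\text{so that}\qquad \int f\,\mathcal B[t]=-\frac12\int t^{ij}(\mathcal L_{\xi_f}G)_{ij} \tag{2.4}$$

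for compactly supported $f$. The field equation of (2.2) is then

$$D_tb=\mathcal B[e]. \tag{2.5}$$

The Berry term $n_0\mu$, where $n_0$ is the mean density, does not contribute to (2.5). We omit it, so $b$ is the density fluctuation.

To expand around the ground state, write $G=\exp h$ with $h$ traceless, and put $w=h_{11}+ih_{12}$. For a suitable choice of axes, sixfold symmetry gives

$$P=\frac{\mu^2}{2\lambda}-C_2|w|^2+\frac{g_1}{6}\mu^3+\frac{g_2}{2}\mu|w|^2+\frac{g_3}{6}\,\mathrm{Re}\,w^3+\dots \tag{2.6}$$

At linear order $X=\mathbf x-\xi_\phi$ and $\mu=\dot\phi$. This is the Lifshitz theory, with $\eta^2=2C_2\lambda\ell^4$.

### 2.2 Curvature identities

Now let $G$ be any unimodular metric, with Gaussian curvature $K=R/2$. Write $D_{ij}=\nabla_i\nabla_j-\frac12G_{ij}\nabla^2$. We will use

$$\delta K=\tfrac12\nabla^i\nabla^j\delta G_{ij},\qquad \mathcal B[D\beta]=\{K,\beta\}. \tag{2.7}$$

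The first identity is the standard variation of curvature for traceless $\delta G$. The second follows from the Ricci identity $\nabla^iD_{ij}\beta=\frac12\partial_j\nabla^2\beta+K\partial_j\beta$.

## 3 Dual tensor gauge theory

### 3.1 Vortex crystal

The dual fields are a scalar $a_0$, a traceless symmetric tensor $a^{ij}$, a scalar $\mu$ and a unimodular metric $G_{ij}$. The Lagrangian is

$$\boxed{\;\mathcal L=\tfrac12a^{ij}s_{ij}+a_0K[G]+P(\mu,G)\;} \tag{3.1}$$

where $s_{ij}=D_tG_{ij}=\partial_tG_{ij}+\nabla_iv_j+\nabla_jv_i$ is the shear rate. Since $s_{ij}$ is traceless, adding a multiple of $G^{ij}$ to $a^{ij}$ has no effect. The trace condition can therefore be ignored when varying the action.

The gauge symmetry is

$$\delta a^{ij}=D^{ij}\beta,\qquad \delta a_0=D_t\beta,\qquad \delta G=0,\qquad\delta\mu=0. \tag{3.2}$$

Indeed, by (2.7) the first term of the action changes by $\int\beta\,D_tK$, which cancels the change of the second. These transformations commute, and the invariance holds off shell at any curvature.

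Varying $a^{ij}$, $a_0$, $\mu$ and $G$ gives, in this order,

$$s_{ij}=0,\qquad K=0,\qquad b=\mathcal B[a],\qquad e^{ij}=D_ta^{ij}-D^{ij}a_0 . \tag{3.3}$$

Here $b$ and $e$ are defined by (2.3), and $D_ta$ is traceless because $s=0$. The last two equations identify the density and the stress with the magnetic and electric fields.

Our main statement is the following.

*For any smooth $P$, the smooth solutions of (3.3) on the plane with complete metric $G$, modulo (3.2), are in one-to-one correspondence with the smooth solutions of (2.1) and (2.5), modulo constant Euclidean motions of $X$. The correspondence preserves $\mu$, $G$, the Hamiltonian and the symplectic structure.*

Completeness holds, for example, whenever the strain is bounded. The Euclidean motions are global symmetries. They are invisible in the dual, as the constant shift of $\phi$ is in the linear duality.

**From the gauge theory to the crystal.** A complete flat metric on the plane is isometric to the Euclidean one. Hence $G=d\bar X^a\,d\bar X^a$ for a smooth family of orientation-preserving diffeomorphisms $\bar X(t)$. They preserve area because $\det G=1$.

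The equation $s=0$ states that $D_t\bar X$, viewed as a function of $\bar X$, is a Euclidean Killing vector. We remove it by composing $\bar X$ with a time-dependent Euclidean motion, which requires solving a linear ordinary differential equation. The resulting map $X$ obeys (2.1) and is unique up to a constant motion.

The operator $\mathcal B$ is built from $G$ and the area form. Both are annihilated by $D_t$, so $D_t$ commutes with $\mathcal B$. Therefore

$$D_tb=\mathcal B[D_ta]=\mathcal B[e]+\{K,a_0\}=\mathcal B[e].$$

The field equation (2.5) is thus the Bianchi identity of the dual theory.

**From the crystal to the gauge theory.** Given a solution $(X,\mu)$, the equations $s=0$ and $K=0$ hold identically. Use $X^a$ as coordinates, so that $G=\delta$ and $D_t=\partial_t$.

For $a=\mathrm{diag}(\alpha,-\alpha)$ one has $\mathcal B[a]=-2\theta\,\partial_1\partial_2\alpha$. Two integrations therefore give an initial field with $\mathcal B[a(0)]=b(0)$. Set

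$$a_0=0,\qquad a(t)=a(0)+\int_0^te\,dt'.$$

By (2.5), $\mathcal B[a]=b$ at all times, so (3.3) holds.

**Uniqueness.** The difference of two such gauge fields obeys $\mathcal B[a]=0$ and $\partial_ta=Da_0$. After $a_0$ is gauged away, $a$ is static. The condition $\mathcal B[a]=0$ gives $\partial_ia_{ij}=\partial_jf$ for some $f$. Then $a_{ij}-f\delta_{ij}$ is symmetric and divergence-free, so it equals $\tilde\partial_i\tilde\partial_j\chi$ for an Airy function $\chi$. Taking the traceless part gives $a_{ij}=-D_{ij}\chi$, which is pure gauge.

**Canonical structure.** By (2.4), the Lagrangian (3.1) equals, up to a divergence,

$$\tfrac12a^{ij}\partial_tG_{ij}+a_0K-\big(\mu\,\mathcal B[a]-P\big). \tag{3.4}$$

The Hamiltonian density is $\mu b-P$, as in the crystal. For a localized variation $\delta G=-\mathcal L_{\xi_f}G$, the symplectic potential is $\frac12\int a^{ij}\delta G_{ij}=\int bf$. This is the temporal boundary term in the variation of (2.2). The statement is proved.

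To recover the linear duality, expand (3.1) to second order:

$$\mathcal L^{(2)}=-\tfrac12e_{ij}h_{ij}-\mu b+\frac{\mu^2}{2\lambda}-\frac{C_2}{2}h_{ij}h_{ij}.$$

In this expression $e$ and $b$ denote the linearized field strengths. Eliminating $h=-e/(2C_2)$ and $\mu=\lambda b$ gives

$$\mathcal L^{(2)}=\frac{e_{ij}e_{ij}}{8C_2}-\frac\lambda2b^2, \tag{3.5}$$

which is the theory of [7]. The quadratic form in $(h,\mu)$ is algebraic and invertible. These fields can thus be eliminated at every order, leaving a local action for $(a_0,a_{ij})$ alone.

### 3.2 Magnetic translations

In (3.4), $G$ and $a/2$ are canonically conjugate. By (2.4), the smeared magnetic field $Q_f=\int f\,\mathcal B[a]$ generates $-\mathcal L_{\xi_f}$ on both. Since $b$ is a scalar, its Poisson bracket with $Q_f$ is $[b,Q_f]_{\rm P}=-\{b,f\}$. Integrating against a second test function gives

$$[Q_f,Q_{f'}]_{\rm P}=Q_{\{f,f'\}}. \tag{3.6}$$

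In laboratory coordinates this is the long-wavelength GMP algebra. For a localized density, the momenta $P_1=BQ_y$ and $P_2=-BQ_x$ obey

$$[P_1,P_2]_{\rm P}=B\int b .$$

This is the algebra of magnetic translations, which (3.5) does not realize.

### 3.3 Decay of the Tkachenko mode

Consider a quantum with energy $E=\eta q^2$ and momentum $\mathbf q$ at angle $\alpha$ to the crystal axis. Energy conservation forces the momenta of its two decay products to be perpendicular. If one of them makes an angle $\gamma\in(-\pi/2,\pi/2)$ with $\mathbf q$, their energies are $E\cos^2\gamma$ and $E\sin^2\gamma$.

With $\omega_p=\eta p^2$, the energy delta function reduces $d^2p$ to $d\gamma/(2\eta)$. The golden rule becomes

$$\Gamma=\frac1{4E}\int\frac{d^2p}{(2\pi)^2}\frac{2\pi\delta(E-\omega_p-\omega_{q-p})}{4\omega_p\omega_{q-p}}|\mathcal M|^2=\frac{1}{64\pi\eta E^3}\int_{-\pi/2}^{\pi/2}\frac{|\mathcal M|^2\,d\gamma}{\sin^2\gamma\cos^2\gamma}. \tag{3.7}$$

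The amplitude $\mathcal M$ is the cubic part of the action evaluated on three normalized linear waves. In the gauge $a_0=0$ these waves are

$$\mu=-i\omega\phi,\qquad h_{ij}=\theta(k_i\tilde k_j+k_j\tilde k_i)\phi,\qquad a_{ij}=\frac{2C_2}{i\omega}h_{ij}, \tag{3.8}$$

where $\phi=\sqrt\lambda\,e^{i\mathbf k\cdot\mathbf x-i\omega t}$ and $\tilde k_i=\epsilon_{ij}k_j$.

We choose $a$ traceless with respect to $\delta_{ij}$. Since $h^2$ is proportional to the identity, the cubic Lagrangian consists of $\frac12a_{ij}(\mathcal L_vh)_{ij}$ and the three cubic terms of (2.6). The first contribution vanishes on shell. The others give (Appendix B)

$$\mathcal M=\lambda^{3/2}q^6\sin^2\gamma\cos^2\gamma\,\Big[i\eta\,(g_1\eta^2+g_2\ell^4)+g_3\theta^3\sin(6\alpha+4\gamma)\Big]. \tag{3.9}$$

The two terms in the bracket are out of phase and do not interfere. The only dependence on $\alpha$ in $|\mathcal M|^2$ is therefore through $\cos(12\alpha+8\gamma)$. In (3.7) this function is integrated against $\sin^2\gamma\cos^2\gamma=(1-\cos4\gamma)/8$, and the integral vanishes. We obtain

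$$\boxed{\;\Gamma=\frac{\lambda^3E^3}{512\,\eta^7}\Big[\eta^2(g_1\eta^2+g_2\ell^4)^2+\tfrac12g_3^2\ell^{12}\Big]\;} \tag{3.10}$$

This confirms the $E^3$ law of [10]. Contrary to the expectation stated there, the total rate does not depend on the direction of $\mathbf q$ at this order. Only the distribution of the decay products is anisotropic.

For bosons with a contact interaction, the mean-field equation of state fixes all the couplings at leading order in $1/\nu$, where $\nu=2\pi\ell^2n_0$. Appendix D gives

$$\Gamma\simeq1.12\,\frac{E^3}{\nu\,\mu_0^2}. \tag{3.11}$$

The hexagonal vertex $g_3$ accounts for about 90% of this rate. An earlier Bogoliubov calculation [22] found $\Gamma\propto E$. Its conflict with the effective theory was noted in [10], and we do not re-examine it here.

## 4 Dual gravitational theory

### 4.1 Obstruction to gauging area-preserving diffeomorphisms

Ref. [7] regards $\mathfrak h_{ij}=-2\ell^2\epsilon_{ik}a_{kj}$ as the fluctuation of a unimodular metric $\mathfrak g$. It completes the linear gauge symmetry to

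$$\delta\mathfrak g=-\mathcal L_{\xi_\beta}\mathfrak g,\qquad \delta a_0=\partial_t\beta-\{a_0,\beta\}. \tag{4.1}$$

The simplest invariant Lagrangian is

$$\mathcal L_{\rm min}=\frac Z4\,\mathfrak s_{ij}\mathfrak s^{ij}-\frac{Z\eta^2}{2}R[\mathfrak g]^2,\qquad \mathfrak s=(\partial_t+\mathcal L_{\xi_{a_0}})\mathfrak g, \tag{4.2}$$

with $Z=\lambda/(4\eta^2)$. We allow any $Z>0$, which covers every normalization of $\mathfrak h$. The following statement shows that further interactions cannot turn (4.2) into the dual of the crystal.

*Let $S[\mathfrak g,a_0]$ be a local, translation-invariant action that is invariant under (4.1). It may contain the flat background metric and other constant tensors. Suppose that its expansion around $\mathfrak g=\delta$, $a_0=0$ begins with the quadratic part of (4.2). Then its three-wave amplitude obeys*

$$\lim_{\gamma\to0}|\mathcal M|=\frac{2E^2}{\sqrt Z}. \tag{4.3}$$

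To prove this, write $\mathfrak g=\exp\mathfrak h$. The normalized waves have $a_0=0$ and polarization $\mathfrak h_{ij}=Z^{-1/2}(2\hat k_i\hat k_j-\delta_{ij})$. On this polarization the quadratic kernel equals $\omega^2-\eta^2k^4$.

By locality, the cubic vertex is a polynomial in the momenta and frequencies. As $\gamma\to0$, the momentum and frequency of one decay product vanish, while its direction $\hat{\mathbf k}$ becomes perpendicular to $\mathbf q$. The vertex therefore tends to the first-order change of the quadratic kernel in a constant background $\bar{\mathfrak h}$, where

$$\bar{\mathfrak h}_{ij}q_iq_j=-q^2/\sqrt Z .$$

A constant background is generated from $\mathfrak g=\delta$ by (4.1), with $\beta$ static and quadratic in $\mathbf x$. The growth of $\beta$ at infinity is harmless, since by locality it is needed only near the support of the fluctuations. The kernel in this background is thus the original kernel with

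$$q^2\to q^2-\bar{\mathfrak h}_{ij}q_iq_j,$$

together with a linear change of the polarizations. The latter does not contribute at first order, because the hard waves solve the linear field equations. The limit of the vertex is $2\eta^2q^2\,\bar{\mathfrak h}_{ij}q_iq_j=-2E^2/\sqrt Z$, which proves (4.3).

As an independent check, Appendix C evaluates the full amplitude of (4.2):

$$|\mathcal M_{\rm min}|=\frac{2E^2}{\sqrt Z}\big(1-\sin^2\gamma\cos^2\gamma\big). \tag{4.4}$$

The crystal amplitude (3.9) vanishes as $\gamma^2$ for every equation of state. The two amplitudes therefore differ at all sufficiently small nonzero $\gamma$. A perturbative change of variables cannot remove the difference. Even a non-local one alters the cubic vertex only by terms proportional to the linear field equations, provided its kernel is regular at the momenta involved.

Higher-derivative corrections to the quadratic action do not help. The transformations (4.1) are homogeneous under the scaling $t\sim x^2$, so terms with more derivatives are separately invariant and are suppressed at small $q$.

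The physical difference is that a long wave of $\mathfrak g$ distorts distances by an amount that stays finite as $k\to0$. A long Tkachenko wave with the same normalization strains the crystal only by an amount of order $k^2$.

### 4.2 Bimetric form of the vortex crystal

The linear relation $R[\mathfrak g]=-2b$ of [7] does have an exact extension. Define

$$\mathfrak h_{ij}=-2\theta\,\epsilon_{ik}a^k{}_j,\qquad \mathfrak g^\pm_{ij}=\sqrt{1+\tfrac12\mathfrak h_{kl}\mathfrak h^{kl}}\;G_{ij}\pm\mathfrak h_{ij}. \tag{4.5}$$

The tensor $\mathfrak h$ is symmetric and traceless, so both $\mathfrak g^\pm$ are positive and unimodular. The change of variables is algebraic and globally invertible:

$$G=\frac{\mathfrak g^++\mathfrak g^-}{\sqrt{\det(\mathfrak g^++\mathfrak g^-)}},\qquad \mathfrak h=\frac{\mathfrak g^+-\mathfrak g^-}{2}.$$

*For arbitrary $G$ and $a$, without use of the field equations,*

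$$\boxed{\;R[\mathfrak g^+]-R[\mathfrak g^-]=-4\,\mathcal B[a]\;} \tag{4.6}$$

To derive this, write a symmetric matrix as $\left(\begin{smallmatrix}n^0+n^1&n^2\\ n^2&n^0-n^1\end{smallmatrix}\right)$. Its determinant is the Minkowski norm of $n$, so unimodular metrics form a hyperbolic plane. Let $[\cdot,\cdot,\cdot]$ denote the triple product of the vectors $n$. The hyperbolic area form is $\Omega(\delta_1,\delta_2)=[G,\delta_1G,\delta_2G]$.

In this geometry $G$ is the midpoint of $\mathfrak g^+$ and $\mathfrak g^-$. Write $\mathfrak h=\sinh r\,T$, and complete $(G,T)$ to a Lorentz frame $(G,T,N)$ with $[G,T,N]=1$. The frame obeys

$$dG=\varpi_1T+\varpi_2N,\qquad dT=\varpi_1G+\varpi_3N,\qquad d\varpi_2=\varpi_1\wedge\varpi_3,$$

where the last equation follows from $d^2G=0$. Differentiating $\mathfrak g^\pm=\cosh r\,G\pm\sinh r\,T$ gives

$$d\mathfrak g^\pm=(\varpi_1\pm dr)(\cosh r\,T\pm\sinh r\,G)+(\cosh r\,\varpi_2\pm\sinh r\,\varpi_3)N .$$

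Hence $\Omega[\mathfrak g^\pm]=(\varpi_1\pm dr)\wedge(\cosh r\,\varpi_2\pm\sinh r\,\varpi_3)$, and

$$\Omega[\mathfrak g^+]-\Omega[\mathfrak g^-]=2\,d(\sinh r\,\varpi_2)=2\,d[G,\mathfrak h,dG]=-2\theta\,d(a^{ij}dG_{ij}). \tag{4.7}$$

The last equality uses $[G,\mathfrak h,\delta G]=-\theta a^{ij}\delta G_{ij}$. This is immediate at $G=\delta$ and holds elsewhere by $SL(2,\mathbb R)$ covariance. Equation (4.7) extends to $\mathfrak h=0$ by continuity.

For a unimodular metric, Brioschi's curvature formula reduces to

$$R[\mathfrak g]=-\partial_i\partial_j(\mathfrak g^{-1})^{ij}-[\mathfrak g,\partial_1\mathfrak g,\partial_2\mathfrak g].$$

The inverse of a unimodular $2\times2$ matrix is linear in its entries. At fixed $G$, the first term thus contributes to $R[\mathfrak g^+]-R[\mathfrak g^-]$ an expression linear in $\mathfrak h$. By (4.7), so does the second. The difference of the curvatures therefore equals its own linearization in $\mathfrak h$. By (2.7) this is $2\nabla^i\nabla^j\mathfrak h_{ij}=-4\mathcal B[a]$, which proves (4.6).

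Let $\mathcal A$ be a Berry connection on the hyperbolic plane, $d\mathcal A=\Omega$. Using (4.6) and (4.7), the Lagrangian (3.4) becomes, up to a total derivative,

$$\mathcal L=\frac14\sum_\pm\pm\Big(\mu R[\mathfrak g^\pm]-\frac1\theta\mathcal A_t[\mathfrak g^\pm]\Big)+a_0K[G]+P(\mu,G). \tag{4.8}$$

Each term in the sum has the form of the leading kinetic term in the Gromov–Son theory of quantum Hall fluids [20]. The vortex crystal consists of two such sectors with opposite chirality, subject to the constraint that the midpoint metric is flat.

### 4.3 Vortex fluid

Because $G$ and $\mu$ are gauge invariant, defects can be coupled to (3.1) by covariantizing the linear theory. Let the matter action be invariant under (3.2), and write its variation with respect to the gauge fields as $\int(-\rho\,\delta a_0+j_{ij}\delta a^{ij})$. The first two equations in (3.3) become

$$K=\rho,\qquad s_{ij}=-2j_{ij}.$$

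Disclinations curve the lattice metric, and dislocation currents deform it plastically. By (2.7) the conservation law is

$$D_t\rho+\nabla^i\nabla^jj_{ij}=0. \tag{4.9}$$

Without dislocation currents, disclinations are carried along by the lattice.

To describe the isotropic fluid, we use laboratory coordinates and condense disclinations as in [7]. The phase $\chi$ of the condensate transforms as $\chi\to\chi+\beta$. The covariant version of its Lagrangian is

$$\mathcal L_\chi=\frac\tau2(D_t\chi-a_0)^2-\frac\sigma2(D_{ij}\chi-a_{ij})(D^{ij}\chi-a^{ij}).$$

In the gauge $\chi=0$, the gauge fields enter $\mathcal L+\mathcal L_\chi$ quadratically and without derivatives. Their equations are $a_0=-K/\tau$ and $a_{ij}=s_{ij}/(2\sigma)$. Substituting these gives, with no expansion in the fields,

$$\boxed{\;\mathcal L_{\rm fluid}=\frac{s_{ij}s^{ij}}{8\sigma}-\frac{R[G]^2}{8\tau}+P(\mu,g^{ij}G_{ij})\;} \tag{4.10}$$

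The first two terms have precisely the form (4.2), with $(G,\mu)$ in place of $(\mathfrak g,a_0)$. The gravitational Lagrangian of [7] thus arises in the melted phase. The pressure couples the dynamical metric to the background metric. It breaks the symmetry (4.1) and gives the gravitons a mass.

As a check, take $\mathbf q$ along $x$. The quadratic part of (4.10) is

$$\frac{\dot h_{11}^2+(\dot h_{12}+\theta q^2\mu)^2}{4\sigma}-\frac{q^4h_{11}^2}{8\tau}+\frac{\mu^2}{2\lambda}-C_2(h_{11}^2+h_{12}^2).$$

Eliminating $\mu$ leaves two modes,

$$\omega^2=4\sigma C_2+\frac{\sigma q^4}{2\tau},\qquad \omega^2=4\sigma C_2+\eta^2q^4 .$$

Their common gap is the one found in [7]. The relations (3.6) and (4.6) continue to hold in the fluid, since neither derivation used flatness.

## 5 Conclusions and outlook

The tensor gauge duality of the superfluid vortex crystal extends to the full non-linear theory, and the dual Lagrangian is (3.1). Area-preserving diffeomorphisms are generated by the physical density, while the gauge group stays abelian. The dual yields the Tkachenko decay rate in closed form. It also gives exact gravitational descriptions of the crystal, (4.8), and of the model Higgs phase, (4.10).

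Three questions lie beyond this analysis.

- *Quantum corrections.* The duality and the obstruction of Sec. 4.1 are established for classical actions and tree amplitudes. We have not constructed a regularized measure. The obstruction does not address non-perturbative dualities or theories with additional fields.
- *Vacancies and global structure.* We worked on the plane with $\det G=1$. Vacancies relax this condition and make the Berry term important [7,8]. Together with flux quantization, they should be needed to determine the topological order of the fluid.
- *The melting transition.* Equation (3.1) supplies the non-linear couplings of the Higgs field to strain and flow. Whether a direct continuous transition survives these couplings remains open.

## A All orders in the Moyal product

Here we dualize the non-commutative theory of [10] in laboratory coordinates, with arbitrary anisotropy and derivative corrections. All quantities are formal series in $\theta$.

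Let $\Lambda=\theta\epsilon^{ij}\overleftarrow\partial_i\overrightarrow\partial_j$. The Moyal bracket is

$$\{f,f'\}_\star=2f\sin(\Lambda/2)f'=\theta\epsilon^{ij}\partial_if*\partial_jf',\qquad *=\frac{\sin(\Lambda/2)}{\Lambda/2}.$$

It depends only on the gradients of its arguments. We can therefore define $\langle F,F'\rangle=\theta\epsilon^{ij}F_i*F'_j$ for arbitrary one-forms. In this appendix $D_tf=\partial_tf+\{f,\mu\}_\star$.

The fields of [10] obey $\{X^1,X^2\}_\star=\theta$ and $D_tX^a=0$, and their action is a functional $S[\mu,\partial_iX^a]$. Put $b=\delta S/\delta\mu$ and $W_a=\delta S/\delta X^a$. The variations $\delta X^a=-\{X^a,f\}_\star$ and $\delta\mu=D_tf$ give

$$D_tb+\{W_a,X^a\}_\star=0. \tag{A.1}$$

The dual action contains a frame $F^a_i$, two gauge fields $A_a$ and a multiplier $c$:

$$S_{\rm dual}=S[\mu,F]+\int\Big[\epsilon^{\alpha\beta\gamma}F^a_\alpha\partial_\beta A_{a\gamma}+c\big(\langle F^1,F^2\rangle-\theta\big)\Big],\qquad F^a_0\equiv-\langle F^a,d\mu\rangle . \tag{A.2}$$

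The equations of $A_a$ and $c$ give $F^a=dX^a$ in spacetime, together with both constraints on $X$.

Let $J_a^\alpha=\epsilon^{\alpha\beta\gamma}\partial_\beta A_{a\gamma}$ and $\Pi_a=J_a^0$. The equation of $F^a_i$ determines $J^i_a$, and a potential $A_a$ exists exactly when $J_a$ is conserved. This conservation law and the equation of $\mu$ read

$$D_t\Pi_a+W_a+\epsilon_{ab}\{X^b,c\}_\star=0,\qquad b=\{\Pi_a,X^a\}_\star. \tag{A.3}$$

The operators $\{X^1,\cdot\}_\star$ and $\{X^2,\cdot\}_\star$ commute with each other and with $D_t$. Hence (A.3) implies (A.1).

For the converse, consider the maps

$$c\mapsto\epsilon_{ab}\{X^b,c\}_\star,\qquad \Pi_a\mapsto\{\Pi_a,X^a\}_\star .$$

Their composition vanishes. At lowest order they are $-\theta$ times the gradient and $\theta$ times the curl in the coordinates $X$. Applying the Poincaré lemma order by order, the second map is onto and its kernel is the image of the first.

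Given a solution of (A.1), we can therefore choose $\Pi_a$ with $b=\{\Pi_a,X^a\}_\star$. Equation (A.1) puts $D_t\Pi_a+W_a$ in the kernel of the second map, which supplies $c$. The solution is unique up to gauge transformations of $A_a$ and the shifts

$$\delta\Pi_a=\epsilon_{ab}\{X^b,\zeta\}_\star,\qquad \delta c=-D_t\zeta,$$

with $\zeta(t,\mathbf x)$ arbitrary.

## B Three-wave amplitude of the dual theory

Take all momenta and frequencies as incoming, and omit the overall factor $\lambda^{3/2}$. Let $x=q^2\cos^2\gamma$ and $y=q^2\sin^2\gamma$. The three frequencies are $\eta(x+y)$, $-\eta x$ and $-\eta y$. The scalar products of the parent momentum with the other two are $-x$ and $-y$. The cross product $A=\mathbf k_2\times\mathbf k_3$ obeys $A^2=xy$ for any labelling of the legs.

In the term $\frac12a_{ij}(\mathcal L_vh)_{ij}$, assign legs 1, 2 and 3 to $a$, $v$ and $h$. Substituting (3.8) gives

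$$-2C_2\theta^3\,\frac{\omega_2}{\omega_1}\,A\,\Big[(\mathbf k_1\cdot\mathbf k_3)^2-A^2-2k_2^2\,\mathbf k_1\cdot\mathbf k_3\Big].$$

The first two terms in the bracket come from advection, and the last comes from the rotation of $h$. If leg 2 is the parent, the bracket equals $-xy$. Otherwise it equals $x(x+y)$ or $y(x+y)$. In every case it is $-\omega_1\omega_3/\eta^2$. The expression is therefore proportional to $\omega_2\omega_3\,\mathbf k_2\times\mathbf k_3$, and it cancels when legs 2 and 3 are exchanged.

A wave with momentum at angle $\alpha_k$ has polarization $(h_{11},h_{12})=\theta k^2(\sin2\alpha_k,-\cos2\alpha_k)$. The cubic terms of (2.6) give

$$g_1(-i)^3\omega_1\omega_2\omega_3=ig_1\eta^3q^2xy,$$

$$-ig_2\theta^2\sum_{\rm cyclic}\omega_1\big[(\mathbf k_2\cdot\mathbf k_3)^2-A^2\big]=ig_2\eta\theta^2q^2xy,$$

$$-g_3\theta^3k_1^2k_2^2k_3^2\,\sin2(\alpha_1+\alpha_2+\alpha_3)=g_3\theta^3q^2xy\,\sin(6\alpha+4\gamma).$$

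In the last line the three angles are $\alpha$, $\alpha+\gamma$ and $\alpha+\gamma-\pi/2$, modulo $\pi$. The sum of these contributions is (3.9).

## C Three-wave amplitude of the minimal gravity theory

The action (4.2) can be evaluated in any time-dependent coordinates, provided the velocity obeys $\partial_t\sqrt{\mathfrak g}+\partial_i(\sqrt{\mathfrak g}\,v^i)=0$. Choose conformal coordinates, with $\mathfrak g_{ij}=(1+m)\delta_{ij}$ and $m=\Delta\psi$. Then $v^i=-\mathfrak g^{ij}\partial_j\dot\psi$, plus a divergence-free part that vanishes on linear solutions. That part does not enter the three-wave amplitude.

The shear rate is $\mathfrak s_{ij}=-2D_{ij}\dot\psi$, where $D_{ij}$ and $K$ now refer to $\mathfrak g$. Bochner's identity,

$$\int\sqrt{\mathfrak g}\,|Df|^2=\int\sqrt{\mathfrak g}\,\big[\tfrac12(\nabla^2f)^2-K|\nabla f|^2\big],$$

gives

$$\frac{\mathcal L_{\rm min}}Z=\frac{\dot m^2-\eta^2[\Delta\ln(1+m)]^2}{2(1+m)}-K(\partial_i\dot\psi)^2 .$$

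The cubic part is

$$-\tfrac12m\dot m^2+\tfrac12\Delta m\,(\partial_i\dot\psi)^2+\tfrac12\eta^2\Delta m\,\Delta(m^2)+\tfrac12\eta^2m(\Delta m)^2 .$$

In the notation of Appendix B, these four terms contribute $\eta^2$ times

$$-(q^4-xy),\qquad -2xy,\qquad 2(q^4-xy),\qquad q^4+xy .$$

Their sum is $2\eta^2(q^4-xy)$. Normalizing each leg by $Z^{-1/2}$ gives (4.4).

## D Couplings for a contact interaction

In mean-field theory, a vortex lattice in the lowest Landau level has energy density $g\beta_An^2/2$, where $g$ is the contact coupling. The Abrikosov parameter of the strained lattice is [23]

$$\beta_A(G)=\sum_{\mathbf r}\exp\Big(-\frac{G_{ij}r^ir^j}{2\ell^2}\Big).$$

The sum runs over the triangular lattice with cell area $2\pi\ell^2$.

For a lattice vector at angle $\vartheta$, put $z=r^2/(2\ell^2)$. The exponent is $-z[\cosh|w|+\sinh|w|\cos(2\vartheta-\arg w)]$. Expanding and averaging over the point group gives $\beta_A=c_0+c_2|w|^2+c_3\,\mathrm{Re}\,w^3+\dots$, with

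$$c_0=\sum e^{-z}=1.1596,\qquad c_2=\sum\Big(\frac{z^2}4-\frac z2\Big)e^{-z}=0.2383,$$

$$c_3=-\frac1{24}\sum z^3e^{-z}\cos6\vartheta=-0.3115 .$$

For these digits it suffices to keep the origin and three shells of six vectors. The shells have $z=(2\pi/\sqrt3)\times(1,3,4)$ and $\cos6\vartheta=(1,-1,1)$.

The pressure is $(\mu_0+\mu)^2/(2g\beta_A)$, with $\mu_0=c_0gn_0$. Comparison with (2.6) gives

$$\lambda=c_0g,\qquad C_2=\tfrac12c_2gn_0^2,\qquad g_1=0,\qquad g_2=-\frac{2c_2n_0}{c_0},\qquad g_3=-3c_3gn_0^2 .$$

The value $C_2=0.119\,gn_0^2$ is the known shear modulus [2,3]. Inserting these couplings and $\eta=\mu_0\ell^2\sqrt{c_2/c_0}$ into (3.10) yields

$$\Gamma=\frac{\pi}{256}\sqrt{\frac{c_0}{c_2}}\left(4+\frac{9c_0c_3^2}{2c_2^3}\right)\frac{E^3}{\nu\mu_0^2}.$$

The bracket equals $4+37.4$, which gives (3.11).
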